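# Interval graphs are reconstructible after deleting linearly many vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich, Kiyomi, Otachi and Schweitzer proved that an interval graph on n ≥ 3 vertices is determined by its induced subgraphs on n−1 vertices. We prove that it is determined, among all graphs, by its induced subgraphs on ⌈(1−ε)n⌉ vertices, for an absolute constant ε > 0. This proves Manvel's strengthening of the reconstruction conjecture for interval graphs, with a threshold that is optimal up to a constant factor.

## 1. Introduction

The *k-deck* of a graph is the multiset of isomorphism types of its k-vertex induced subgraphs, called *cards*. It determines all smaller decks [Ke]. An n-vertex graph is *ℓ-reconstructible* if every graph with the same (n−ℓ)-deck is isomorphic to it. Manvel, following Kelly, conjectured that for each ℓ all sufficiently large graphs are ℓ-reconstructible; see [KW].

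**Previous results.** Heinrich, Kiyomi, Otachi and Schweitzer [HKOS] proved that interval graphs with n ≥ 3 are 1-reconstructible. To my knowledge, the corresponding statement for large interval graphs was open for every ℓ ≥ 2.

Thresholds linear in ℓ are known for trees. The first is due to Groenland, Johnston, Scott and Tan [GJST], and Kostochka, Nahvi, West and Zirlin [KNWZ] improved it to n ≥ 6ℓ+11. For caterpillars, which are the interval trees, Hunter [Hu] showed that cards of size (1/2+o(1))n suffice. Kostochka, Qu, Ritter and West [KQRW] improved this to n/2+1 for large n. For general graphs no linear threshold exists, by a theorem of Nýdl [Ný].

**Theorem 1.** *There is an absolute constant C₀ such that, for every ℓ ≥ 1, every interval graph with at least C₀ℓ vertices is ℓ-reconstructible.*

With ε = 1/C₀, and using [HKOS] for small n, every interval graph with n ≥ 3 is therefore determined by its cards of size min{n−1, ⌈(1−ε)n⌉}.

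The linear order is optimal: the interval graphs P_ℓ + P_ℓ and P_{ℓ+1} + P_{ℓ−1} have the same ℓ-deck [SW], so C₀ > 2. We do not compute C₀.

**Method.** The proof does not use the theorem of [HKOS], but it borrows their idea of cutting along cliques with nested neighbourhoods. Bounds on multiple zeros of polynomials were used in reconstruction in [KR], [GJST] and [Hu]. We apply such a bound to any induced subgraph that has few copies (Section 2). After three reductions (Section 3), we give two sufficient conditions for isomorphism (Sections 4 and 5). An extremal argument then completes the proof (Sections 6 and 7).

## 2. Set-up and counting

The *trace* of a vertex x on a set S is N(x)∩S. For a set X we write N(X) = N[X]∖X. *Twins* are vertices with equal closed neighbourhoods. A *module* is a set whose vertices all have the same trace on its complement.

We use the following standard facts. Interval graphs are exactly the chordal graphs without asteroidal triples [LB]. The intervals of a clique have a common point. The common neighbours of two non-adjacent vertices form a clique. We write r(x) for the right endpoint of the interval of x.

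**Standing assumption.** Suppose Theorem 1 is false. Then there is a sequence of pairs G ≇ H of n-vertex graphs with equal k-decks, where G is an interval graph and 1 ≤ ℓ = n−k = o(n). For each k we take a pair with n minimal.

All asymptotic notation refers to this sequence. We pass to subsequences freely, so a given non-negative quantity may be assumed to be either o(t) or Ω(t). A set or graph with o(n) vertices is *negligible*.

**Lemma 2.** *Fix d, let m → ∞, and let W = o(m). There is D = o(m), depending only on d, m and W, with the following property. If μ: {0,…,m}^d → ℤ satisfies Σ|μ(z)| ≤ e^W, and Σ μ(z)q(z) = 0 for all polynomials q of degree at most D, then μ = 0.*

*Proof.* Borwein, Erdélyi and Kós [BEK] proved that a polynomial Σ_{j≤m} a_j x^j with all |a_j| ≤ 1 and a₀ ≠ 0 has O(√(m(1−log|a₀|))) zeros at 1. For d = 1, apply this to e^{−W} Σ μ(z)x^z, divided by its lowest power of x.

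Let d > 1 and μ ≠ 0. The case d = 1 gives j = o(m) such that $\sum_{z_d}\mu(z)\binom{z_d}{j}$ is a nonzero function of the other variables. Its absolute values sum to e^{o(m)}, so induction applies. ∎

A *marked graph* is a graph with a bounded number of distinguished vertex subsets. A *copy* of it is a vertex set S, with a marking, that induces an isomorphic marked graph. A marked graph with at most k vertices has equally many copies in G and H.

A *test* is a property of vertices x ∉ S that depends only on the isomorphism type of the marked graph on S∪{x}, with x distinguished. Its *score* is the number of vertices outside S that pass it.

**Lemma 3.** *Let F be a marked graph, and let z₀, z₁, …, z_d be the scores of a bounded number of tests.*

*(a) Suppose F has n−m vertices, ℓ = o(m), and F has e^{o(m)} copies in G and in H. Then each value of (z₁,…,z_d) occurs for equally many copies in G and in H. In particular, this holds if F is negligible.*

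*(b) Suppose all copies satisfy |F|+z₀ ≤ n−Ω(n). Then G and H have equally many copies with z₀ = 0. If this number is e^{o(n)}, the conclusion of (a) holds for these copies.*

*Proof.* The sum of $\prod_i\binom{z_i}{j_i}$ over all copies counts marked graphs with at most |F|+Σj_i vertices. It is the same in G and H when this number is at most k. Lemma 2, applied to the difference of the two distributions, gives (a).

For (b), insert the factor $[z_0=0]=\sum_j(-1)^j\binom{z_0}{j}$. When Σj_i = o(n), every nonzero term involves at most k vertices. ∎

The lemma is uniform over all F that satisfy given bounds. Taking F to be a single vertex shows that G and H have the same degree sequence.

Call T ⊆ V(G) **rare** if ℓ+log n = o(|T|) and G−T has e^{o(|T|)} copies in each of G and H. Rare subsets of V(H) are defined in the same way. There are only e^{o(|T|)} ways to choose o(|T|) vertices out of |T|. Hence a subset containing all but o(|T|) vertices of a rare set T is rare. For the same reason, Lemma 3(a) applies to G−T together with o(|T|) marked vertices of T.

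In Section 7 both graphs receive a distinguished set U that is recognisable in every card, and copies are then required to respect U. Lemma 3 holds for such copies with the same proof. So do the later results, which use rarity only through Lemma 3.

## 3. Three reductions

**Lemma 4.** *H is an interval graph.*

*Proof.* Otherwise, a minimal non-interval induced subgraph O of H has more than k vertices. By the list in [LB], O is either a cycle, or an induced path with ends a, b together with one of the following:

- a vertex u adjacent to the interior of the path, and a vertex y adjacent only to u;
- adjacent vertices u and u′, adjacent to the whole path except b and except a respectively, and a vertex y adjacent only to u and u′.

Thus G and H both contain an induced path that misses at most ℓ+2 vertices. In particular, their cliques are negligible.

Call a component *large* if it has more than ℓ+4 vertices. For a graph Γ with c large components, put

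g(Γ,a,b) = (c−2)²·[a and b both lie in large components].

If X is connected in G, then N[X] meets the long induced path in a subpath. So G−N[X] has at most two large components, even if two vertices are put back. In such a graph, g = 0 whenever a and b lie in different components.

We define a sum Ψ for each of G and H.

*Suppose H is not chordal*, and take O to be a cycle. Sum g(Γ,a,b) over all induced paths with ends a, b and an interior X of size ℓ, where Γ is obtained by deleting N[X]∖{a,b}. Each Γ has at most k vertices and so is chordal. In G, chordality forces a and b into different components of Γ, so Ψ(G) = 0. In H, a path along O contributes 1, so Ψ(H) > 0.

*Suppose H is chordal.* Sum over all independent triples the product of three values of g. Each value is obtained by deleting the closed neighbourhood of one member and using the other two as a and b. As G has no asteroidal triple, Ψ(G) = 0. The triple a, b, y of O contributes 1, so Ψ(H) > 0.

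A chordal graph has Σ_Q (−1)^{|Q|+1} components, where Q ranges over its non-empty cliques. Subtracting the number of small components gives c. Also, [a lies in a large component] is 1 minus the number of small components containing a.

Expanding Ψ therefore gives a linear combination of counts of negligible marked graphs. Each count is subject to the condition that boundedly many marked sets are components of the relevant graphs Γ. On vertices outside the copy, this condition says that one test has score zero. Lemma 3(a) gives Ψ(G) = Ψ(H), a contradiction. ∎

The roles of G and H are now symmetric. Fix an interval representation of each.

**Lemma 5.** *(a) G and H cannot be placed on a common vertex set V so that they differ only inside a common module M ≠ V.*

*(b) Neither graph has a rare proper module.*

*Proof.* (a) We would have G[M] ≇ H[M]. By minimality of n, their j-decks differ for some j ≤ k. Take j least. A j-set not contained in M meets M in fewer than j vertices, so these sets contribute equally to the j-decks of G and H. The j-sets inside M do not, which is a contradiction.

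(b) Let M be a rare proper module of G. Apply Lemma 3(a) to G−M with one marked vertex a ∈ M added. Test whether a vertex differs from a in its trace on the unmarked vertices. The original copy has score zero, so some copy in H does too. This contradicts (a). ∎

**Lemma 6.** *Every clique of G or H has at most n−Ω(n) vertices.*

*Proof.* Suppose G has a maximum clique K of size n−o(n). By Lemma 5(b), G is connected and has no universal vertex. As G has no induced 4-cycle, its complement is also connected.

By Gallai's theorems [Ga], the maximal proper modules partition V(G), the quotient has no nontrivial module, and the complement of the quotient has a unique transitive orientation up to reversal. Two intervals with equally many intervals to their left, and equally many to their right, are twins. So an automorphism of the quotient that preserves the orientation is trivial. The quotient therefore has at most two automorphisms.

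Every vertex outside K lies left or right of a common point of K. Choose a negligible set E containing:

- V(G)∖K;
- the vertices of a maximum matching of the complement of G;
- on each side, a vertex of K distinguishing each two consecutive traces on K.

Mark the left and the right vertices. The trace on E of each vertex outside E is then fixed by all automorphisms of the marked graph G[E]. So "having none of these traces" is a test, and H has a copy of G[E] with score zero.

The complements of G and H have the same matching number, since for G it is o(n). Hence the vertices of H outside the copy form a clique. Define f: V(H) → V(G) by identifying the copy with E and sending every other vertex to a vertex outside E with the same trace. This map preserves and reflects the relation "equal or adjacent".

Thus H has at most as many twin classes as G. Since H also has a clique of size n−o(n), symmetry gives equality. So f induces an isomorphism between the graphs obtained by contracting twin classes, and hence between the modular quotients.

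There are at most two isomorphisms g_i from the quotient of G to that of H. At most one maximal module M₀ meets both K and its complement. Indeed, such a module is not a clique, and two of them would contain an induced 4-cycle. By Lemma 5(a), for each i there is a maximal module M_i ≠ M₀ with G[M_i] ≇ H[g_i(M_i)].

Repeat the construction of f with the further tests "having the trace of a vertex of M_i∖E". Then |f⁻¹(M_i)| = |M_i| for each i. Each M_i is a clique or a subset of E, so H[f⁻¹(M_i)] ≅ G[M_i]. Hence f induces none of the g_i, a contradiction. ∎

It follows that any two vertices of degree n−o(n) are adjacent.

## 4. Rare ends

A **limb** is a connected set X that has a *witness*: a vertex z ∉ N[X] with N(X) ⊆ N(z). The set X lies on one side of z. So its *boundary* N(X) is a clique, and the traces of its vertices on N(X) are nested.

Label each x ∈ X by the size of this trace. The isomorphism class of the labelled graph is the *type* of X. It determines the graph on N[X], with X marked. A type is *flat* if all labels are equal.

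If X is a proper connected subset of a limb Y, then every witness of X lies in N[Y]. Hence:

(∗) The type of a limb determines the multiset of types of the limbs inside it.

**Lemma 7.** *Let F be a negligible marked graph dominated by a connected marked set X. Take boundedly many tests that only neighbours of X can pass. Then the conclusion of Lemma 3(a) holds for the copies in which X is a limb.*

*Proof.* Fix the scores. Let μ(w) be the number of copies in G with these scores in which X has exactly w witnesses, minus the same number for H.

For 1 ≤ j = o(n), the sum $\sum_w\mu(w)\binom wj$ compares copies extended by j marked witnesses. Apart from adjacencies within the extended copy, we only require that no outside vertex is adjacent to X and non-adjacent to a marked witness. This is a test, so the sum is zero by Lemma 3(a). Lemma 2, applied to wμ(w), gives μ(w) = 0 for all w ≥ 1. ∎

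When G and H have a common vertex set V and G−A = H−A, call two subsets of V∖A *similar* if a permutation of twins of G−A maps one to the other.

**Lemma 8.** *Suppose G−A = H−A, and consider the traces of vertices of A on V∖A. Suppose that the traces in G form a chain, that every trace in H is similar to one in G, and that some isomorphism G[A] → H[A] preserves trace sizes. Then G ≅ H.*

*Proof.* Identify G[A] with H[A]. The traces τ_G(x) and τ_H(x) are then similar for every x ∈ A. Let b(w) be the degree of w in G−A. In either graph,

$$\sum_{w\notin A}\deg(w)^2=\sum_{w\notin A} b(w)^2+2\sum_{x\in A}\sum_{w\in\tau(x)}b(w)+\sum_{x,y\in A}|\tau(x)\cap\tau(y)|.$$

The left sides agree, because the degree sequences agree and the degrees on A agree. The first two terms on the right also agree. Hence so do the last terms.

In G, each intersection has the largest possible size, min(|τ(x)|,|τ(y)|). So the traces in H also form a chain. A single permutation within the twin classes now maps one chain to the other. ∎

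An **end** is a set A = {x : r(x) < p}, or the mirror image of such a set. It is **good** if there is a connected set B₀, disjoint from N[A], with N(A) ⊆ N(B₀) and |N[B₀]| = n−o(n).

**Proposition 9.** *Neither graph has an end that is negligible, rare and good.*

*Proof.* Suppose A = {x : r(x) < p} is such an end of G. Put K = N(A) and B = V(G)∖(A∪K). All intervals of K contain p. A vertex a ∈ A with largest right endpoint is adjacent to all of K.

**Step 1: making G and H agree outside A.** Divide K into classes by traces on B. These traces are nested, so the classes are linearly ordered. We may assume that vertices in one class have the same right endpoint.

Apply Lemma 3(a) to G−A together with the marked vertex a. Use the following test: the trace on the unmarked vertices is not the image of the trace of a vertex of A under a class-preserving permutation of K. We obtain a copy in H with score zero.

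We may thus assume that G−A = H−A and that a is adjacent to all of K in both graphs. Moreover, in H every trace of a vertex of A is such an image.

For the rest of the proof, "limb" means a limb with at most |A| vertices. The limbs inside B are the same in G and H and have the same types, because a witness in A can be replaced by a. Every other limb lies inside A or meets K.

**Step 2: limbs that meet K.** Let X be such a limb in either graph, with witness z. Then z ∉ K, since K is a clique.

If z ∈ A, then N(X) ⊆ A∪K, which forces B₀ ⊆ X. Then N(X) is a clique of size n−o(n), contrary to Lemma 6. So z ∈ B.

We use the representation of G for the common graph G−A. The set X∖A is connected. Its intervals cover [p,q], where q is their largest right endpoint, so z starts after q. Put A(q) = {x : r(x) ≤ q}.

The vertex z has no neighbour in A(q). Hence X is a component of the graph induced on A(q), and X contains A(q)∖A. Also N(A(q)) ⊆ N(X), so z is a witness for every component of A(q).

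Write {G₁,G₂} = {G,H}. Let A_i be the largest set A(q) that arises in this way in G_i, and let A_i = A if none arises. Choose the indices so that A₁ ⊆ A₂.

The components of G_i[A_i] are limbs with a common witness. If A_i = A, this witness is the vertex of B₀ that starts first. Every limb of G_i that is not contained in A_i lies inside B.

Call a limb *extra* if it lies inside B∩A₂ but not inside A₁. If extra limbs exist, they are proper subsets of the component X₂ of G₂[A₂] that contains A₂∖A.

**Step 3: the components of G₁[A₁] and G₂[A₂] have the same multiset of types.** Let δ(y) be the multiplicity of type y in the first multiset minus its multiplicity in the second. Suppose δ ≠ 0, and let m be the largest size of a type with δ(y) ≠ 0.

By (∗), for each type y of size m, the number of limbs of type y in G₁ minus the number in G₂ is

δ(y) + (the number of extra limbs of type y).  (1)

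By Lemma 7 these differences sum to zero. So some component Y of G₂[A₂], of size m, has a type with δ < 0. Put s = |N(Y)|.

No extra limb has size m and boundary size s. This is clear if Y = X₂. Otherwise N(Y) ⊆ K∖A₂. Every vertex of K∖A₂ is adjacent to every extra limb, and an extra limb has a further neighbour in X₂. So for types of size m and boundary size s, the difference (1) equals δ.

Let 𝒴 be the non-empty set of such types with δ ≠ 0. It contains at most four non-flat types. To see this, take two components of G_i[A_i] on the same side of their common witness. Every vertex of the nearer one is adjacent to the whole boundary of the farther one. If their boundaries have equal size, the nearer one is therefore flat.

Choose y ∈ 𝒴 with the largest number c of distinct labels. Let F consist of a marked limb X of type y and c−1 of its boundary vertices, where the i-th is adjacent to exactly the vertices with the i highest labels.

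Suppose a limb with type in 𝒴 extends to a copy of F. Then it has the same graph as y and the same ordered partition into label classes. Its type is thus determined by its c labels. Each label, and the boundary size, is the score of a test up to a known constant.

The boundary size and at most three labels therefore distinguish y from the rest of 𝒴. The number of extensions to a copy of F depends only on the type, and it is positive for y. Lemma 7 now gives δ(y) = 0, a contradiction.

**Step 4: conclusion.** Step 3 gives |A₁| = |A₂|, so A₁ = A₂. It also gives an isomorphism G[A₁] → H[A₁] that preserves trace sizes.

Each class of K lies inside or outside A₁. So by Step 1, every trace of a vertex of A₁ on V∖A₁ in H is similar to one in G. The traces in G form a chain, since A₁ is an end. Lemma 8 gives G ≅ H, a contradiction. ∎

## 5. Bands

Let K and K′ be cliques of the same size in G and H. In this section, the trace of a vertex outside the clique means its trace on the clique. Its *level* is the size of that trace.

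Split {0,…,|K|} into consecutive intervals I₀ < … < I₁₀₀, called *bands*. A vertex lies in the band that contains its level.

**Proposition 10.** *The following three conditions imply G ≅ H.*

- *(B1) Each of I₀,…,I₉₉ contains at least 2ℓ vertices of G.*
- *(B2) Each component of G−K lies within two consecutive bands.*
- *(B3) For every ℓ-set D ⊆ V(G) inside one of I₀,…,I₉₉, there is an induced embedding φ_D: G−D → H with φ_D(K) = K′.*

*Proof.* The maps φ_D preserve levels. Using two different bands, we see that H has at least as many vertices as G at each level, and hence equally many. So if D lies in I_p, then φ_D restricts to an isomorphism between the graphs with band I_p removed.

A violation of (B2) in H would be visible within three bands, so H also satisfies (B2). It follows that φ_D matches up the components that avoid I_{p−1}, I_p and I_{p+1}.

**Sides and signs.** Fix a common point of each clique. Every vertex of level less than |K| lies left or right of it, and the traces on each side are nested.

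Levels i and j, possibly equal, *cross* if there are incomparable traces of sizes i and j. This relation is the same in G and H. A level is *crossed* if it crosses some level. At a crossed level, two vertices lie on the same side exactly when they have the same trace. So at each crossed level with a surviving vertex, φ_D has a well-defined *sign*: + if it preserves sides, and − if it exchanges them.

Call a component *ordinary* if it avoids I₁₀₀. An ordinary component lies on one side. A *parcel* is the union of all ordinary components with a given set of levels. Corresponding parcels of G and H are isomorphic, with levels preserved, by a suitable φ_D.

A *link* is an ordinary component of G−K, or a pair of vertices of G with incomparable traces. It *spans* the levels from its lowest to its highest crossed level. If a link avoids D, then φ_D has the same sign at all its crossed levels.

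(†) If a link spans a crossed level j, then some vertex of level j belongs to the link or has a trace incomparable with that of a vertex of the link.

To prove (†), write L_i and R_i for the left and right traces of size i. Let i and h be the extreme crossed levels of the link. We may assume i < j < h.

Suppose the link is a pair, say with traces L_i and R_h. Then L_j, if it exists, is incomparable with R_h. Likewise R_j, if it exists, is incomparable with L_i.

Suppose the link is a component, say on the left. It contains every left vertex whose level is strictly between i and h. If L_j does not exist, then R_j is incomparable with some L_{j′}. If j′ < i, then R_j is also incomparable with L_i. If j′ > h, it is also incomparable with L_h. Otherwise L_{j′} is the trace of a vertex of the link. This proves (†).

**Blocks and their conditions.** Join two crossed levels if they occur in a common link, and call the resulting connected classes *blocks*. By (†), each block is an interval in the ordered set of crossed levels.

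Put I* = I₉₉∪I₁₀₀. A block is *low* if it is not contained in I*. At most one low block meets I*. Let W and W′ be the unions of the components of G−K and H−K′ that meet I*.

For a low block β and a sign s, consider the following conditions.

- **(T)** There is one condition for each crossing pair i, j ∈ β, and it *involves* i and j. When sides are matched according to s, the same sides are occupied in G and H at these levels, and corresponding traces have intersections of equal size.
- **(P)** There is one condition for each parcel with a level in β, and it involves the parcel's levels in β. There is a level-preserving isomorphism of sign s onto the corresponding parcel of H.
- **(W)** This condition is present if β meets I*, and it involves β∩I*. There is an isomorphism θ: G[K∪W] → H[K′∪W′] with θ(K) = K′ and with sign s on β∩I*.

**Claim.** Every low block has a sign for which all its conditions hold.

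Suppose not. Choose a condition that fails for + and a condition that fails for −, with one involved level from each, so that these two levels a ≤ b are as close as possible. Then every condition involving a level strictly between a and b holds for both signs.

We shall find D such that φ_D has a single sign on all levels involved in the two chosen conditions, and verifies both conditions for that sign. This will be a contradiction.

*Case 1: for some p ≤ 96, the bands I_{p−2},…,I_{p+2} lie strictly between a and b.* By (B1) we can choose an ℓ-set D in I_p on one side, say the left. We show that φ_D has constant sign on β.

Let i ∈ β∩I_p cross j. Condition (T) holds for both signs. So in both graphs, both sides are occupied at levels i and j, and both pairs of opposite traces at these levels are incomparable. The right vertices survive and have comparable traces. Their images therefore lie on a common side, and the signs at i and j agree.

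Next, take an ordinary component that meets D and has a level in β. Its parcel satisfies (P) for both signs, so it contains a right component with the same levels. That component survives, so the signs at its crossed levels agree.

All other links with levels in β avoid D. Hence the sign is constant on β.

A chosen condition of kind (T) involves no level of I_p. For a chosen condition of kind (P) or (W), the components concerned avoid I_{p−1}, I_p and I_{p+1}. So φ_D verifies both chosen conditions.

*Case 2: otherwise.* Then [a,b] meets at most seven bands.

For an interval J of levels, select the link whose span starts below J and reaches highest, and the link whose span ends above J and reaches lowest, if they exist. Any two consecutive levels of β∩J are spanned by one of these links or by a link whose span lies in J. By (†), φ_D has constant sign on β∩J provided the band of D neither equals nor neighbours a band that meets J or a selected link.

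Apply this to J = [a,b] and to J = I*. For each chosen condition of kind (T) or (P), also avoid the bands of its pair or parcel and their neighbours. Finally, require p ≤ 96. Fewer than 60 bands are excluded, so some band I_p remains. Any ℓ-set D in it has the required properties. This proves the claim.

**Assembling the isomorphism.** Choose signs as in the claim. Let θ be given by (W). If no low block meets I*, let θ be the restriction of some φ_D with D in I₀. Define a level-preserving isomorphism f: G−K → H−K′ as follows.

- On parcels with a level in a low block, use the maps from (P).
- On other parcels with a crossed level, and on components meeting I₁₀₀, use θ.
- On the remaining parcels, use any level-preserving isomorphism.

Then f preserves the size of the intersection of any two traces. If their levels do not cross, this size is the smaller level. If they cross in a low block, (T) applies. If they cross in another block, both vertices are mapped by θ.

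Every family of traces has at most two minimal members. So f preserves the sizes of all intersections of traces. By inclusion–exclusion, it extends to an isomorphism G → H. ∎

## 6. Cores

A **core** is an induced subgraph F of G or H with a marked clique, possibly empty, that satisfies the following requirements. It has n−t vertices, where ℓ+log n = o(t) and t = o(n). It has n^{O(1)} copies in G and H. Finally, every copy S, with marked clique C, satisfies these conditions.

- **(C1)** S is the set of vertices whose intervals meet some interval J, and J contains a common point of C. The other vertices form T = T_L ∪ T_R, lying left and right of J.
- **(C2)** The vertices of C have degree n−o(n). Every vertex with neighbours in both T_L and T_R belongs to C.
- **(C3)** For each of T_L and T_R, there is a connected set P, disjoint from the closed neighbourhood of that side, with S ⊆ N[P].

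**Proposition 11.** *There is no core.*

*Proof.* Suppose F is a core, and consider a copy of it. The *level* of a vertex outside C is now its number of neighbours in C.

The components of T on each side are linearly ordered. Every vertex of a component nearer to J is adjacent to the whole boundary of a farther one. Call a component *attached* if it has a neighbour in S∖C, and *detached* otherwise.

Partition T into *units*, listed in the following order.

1. First come the two unions of attached components, one for each side.
2. Then, for j = |C|,…,0, come:
   - the detached components with non-constant level and maximum level j, of which there is at most one on each side;
   - then, for each of the at most two traces on C of size j, the union of the detached components in which every vertex has that trace. Such a unit is a module.

Pad each group to two units by adding empty ones, and list the larger unit first. Among all copies in G and H, choose one whose list of unit sizes is lexicographically largest. We may assume that it lies in G. A *remainder* is the part of its set T left after removing an initial segment of the units.

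**Step 1: every remainder R of size Ω(t) is rare.** A copy of G−R contains a copy of F. We show by induction that the removed units map onto the corresponding units of that copy, up to ties in size.

An attached unit has a vertex of S∖C adjacent to all its components. By (C2), it therefore maps into a single attached unit. A later unit maps into an unused unit of its own group, because levels and traces are preserved and the earlier groups are exhausted. In each case, lexicographic maximality forces the image to be the whole unit.

So G−R has n^{O(1)} copies.

**Step 2: if a remainder has size Ω(t), so does the next one.** Otherwise, the next unit contains all but o(t) vertices of the remainder. If this unit is one of the modules, Lemma 5(b) is contradicted. If not, take the unit together with all components beyond it on its side. This set is an end contained in the remainder. It is negligible and rare, and it is good by (C3). This contradicts Proposition 9.

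Let T(j) be the union of the detached components with maximum level less than j. This is a remainder, and each of its sides is a good end. So Proposition 9 also shows that if |T(j)| = Ω(t), then both sides of T(j) have size Ω(t).

**Step 3: constructing bands.** Suppose |T(j)| = Ω(t). Let g < j be the smaller of the maximum levels of the two sides of T(j).

A vertex outside C∪T(j) lies between these two sides, and so does a common point of C. Such a vertex therefore has level at least g.

The set T(g+1) contains a whole side of T(j). By at most four applications of Step 2, |T(g)| = Ω(t). Let j′ ≤ g be largest with |T(j′)| ≤ |T(j)|/2. Either j′ = g or |T(j′+1)| > |T(j)|/2, so in both cases |T(j′)| = Ω(t).

Start from j₁ = |C|+1, for which Step 2 gives |T(j₁)| = Ω(t). We obtain j₁ > j₂ > … > j₂₀₀ with the following properties.

- The sets T(j_i)∖T(j_{i+1}), and T(j₂₀₀), have size Ω(t).
- Every vertex outside C of level less than j_{i+1} lies in T(j_i).

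Let d be the minimum degree of a vertex of C, minus ℓ. Let K and K′ be the sets of vertices of degree at least d in G and H. They are cliques of the same size, and C ⊆ K.

The neighbours in S of a vertex of T form a clique, so K∩T = ∅ by Lemma 6. Replacing C by K thus leaves the detached components and their levels unchanged. It does not decrease any other level.

Cut the levels with respect to K into bands at j₂₀₀ < j₁₉₈ < … < j₂, with each cut value starting a new band. The two properties above give (B1) and (B2).

Let D be an ℓ-set in one of I₀,…,I₉₉. Since the decks agree, G−D has an induced embedding in H. All neighbours of D in K lie in C, so every vertex of K still has degree at least d in G−D. The embedding therefore maps K onto K′, which is (B3).

Proposition 10 gives G ≅ H, a contradiction. ∎

## 7. Proof of Theorem 1

Fix t₀ = o(n) with ℓ+log n = o(t₀). Let x(c) be the largest size of the common closed neighbourhood of a c-clique in G or H, with x(0) = n. This function is non-increasing, and its last value is n−Ω(n) by Lemma 6. Let c₀ be largest with x(c₀) > n−t₀.

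Suppose first that x(c₀+1) = n−o(n). Let c be largest with x(c) = x(c₀+1). Let F be induced on the common closed neighbourhood of an optimal c-clique, with that clique marked.

In any copy, S is the whole common closed neighbourhood of the marked clique C. So S consists of the vertices meeting the intersection J of the intervals of C. By maximality of c, the clique C is the set of all universal vertices of S.

This gives O(n²) copies, as well as (C1) and (C2). For (C3), take a vertex of C that shares the relevant endpoint with J. So F is a core, contrary to Proposition 11.

Hence x(c₀+1) = n−Ω(n). Let U be an optimal c₀-clique, say in G, and let E be the complement of its common closed neighbourhood. Then |E| < t₀, and

|N[v]| ≤ n−Ω(n) for all v ∉ U.  (2)

For v ∉ E, this holds because |N[v]| ≤ x(c₀+1)+t₀. For v ∈ E, it holds because N(v)∖E is a clique.

The degree sequences agree, so H has a corresponding clique, which we also call U, and (2) holds in H. The common closed neighbourhood of a clique of intervals is that of at most two of its members. So the corresponding set E of H is also negligible.

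The set U can be recognised by degrees in every card. From now on, all copies respect U. Write G° = G−U and H° = H−U.

**Lemma 12.** *Let Z ⊆ A ⊆ V(G), where Z is rare and |A∖Z| = o(|Z|). Suppose that every vertex of Z has trace K on V(G)∖A, and that every component of G[A] meets Z. Then we may identify the vertex sets so that G−Z = H−Z and both properties also hold in H.*

*Proof.* Choose a non-empty set Z₁ ⊆ Z of size o(|Z|) that contains a neighbour of each component of G[A∖Z]. Apply Lemma 3(a) to G−(Z∖Z₁), with Z₁ and A∖Z marked. Test whether a vertex differs from the vertices of Z₁ in its trace on the unmarked vertices. A copy in H with score zero gives the identification. ∎

The graphs G° and H° have the same connected induced subgraphs on at most k vertices. So one of the following two cases holds.

### Case A: every component of G° or H° misses Ω(n) vertices of that graph

Apply Lemma 3(b) to U together with a connected set X outside U, and test adjacency to X. This shows that the components of G° and H°, each taken with its attachment to U, form the same multiset.

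Let M be the union of the components of G° that avoid E. This is a module. If M = V(G), then G ≅ H, so M is proper.

A copy of G−M contains U and lies in the union of U and the components meeting E. By size, it is therefore unique in each graph. Lemma 5(b) gives |M| = o(n).

A component that meets both E and its complement covers an endpoint of the intersection of the intervals of U. So there are at most two such components. Hence, apart from o(n) vertices, G° consists of two components Y and A with |Y| ≥ |A| = Ω(n).

Put Z = A∖E. A copy of G−Z consists of U, a whole largest component, and o(n) further vertices. So Z is rare. Apply Lemma 12 with K = U.

All components outside A are now common to G° and H°. Therefore H[A] is isomorphic to G[A], with trace sizes preserved. The set A is a limb of G, with a witness in Y∖E, so its traces form a chain. Its traces in H belong to this chain. Lemma 8 gives G ≅ H, a contradiction.

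### Case B: G° and H° each have a component missing only o(n) of their vertices

Choose t₁ = o(n) larger than t₀ and larger than the number of vertices missed. Write N° for neighbourhoods in G° or H°.

Let s be least such that some connected s-set P of G° or H° has |N°[P]| ≥ t₁. Choose such a set with |N°[P]| largest, and let F₁ be induced on U∪N°[P].

If s > 1, then |N°[P]| ≤ 2t₁, as we see by removing a non-cut vertex of P. So by (2) and Lemma 6, F₁ misses Ω(n) vertices whatever the value of s.

We construct graphs F₁ ⊂ F₂ ⊂ … with the following property.

(‡) Every copy of F_i has the form U∪N°[P] with P connected and disjoint from U. No vertex outside U is adjacent to vertices outside the copy on both sides of P.

The set N°[P] is determined by the extreme endpoints of P. So (‡) implies that F_i has O(n²) copies.

For F₁, the first assertion of (‡) follows from maximality. A vertex v violating the second assertion would have N°[v] ⊋ N°[P]. This would force s = 1 and contradict maximality.

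Suppose F_i satisfies (‡) and misses at least t₁ vertices. The set P lies in the giant component, so some vertex outside the copy has a non-empty trace on N°[P]. Over all copies, choose such a trace K₀ of maximum size. Subject to that, maximise the set Z₀ of outside vertices having this trace. Add Z₀ to obtain F_{i+1}.

By (‡), the set Z₀ lies on one side. Traces on that side are nested, so some w ∈ K₀ has exactly Z₀ as its set of neighbours outside the copy. The enlarged copy is thus U∪N°[P∪{w}]. By the two maximal choices, every copy of F_{i+1} arises in this way. So (‡) persists.

Let F_i be the last graph in the sequence that misses at least t₁ vertices.

Suppose it misses o(n) vertices. In every copy, P ⊄ E. Otherwise P would lie on one side of the intersection of the intervals of U, and (U∪N°[P])∖E would be a clique of size n−o(n). It follows that F_i is a core, with C = U and with J the union of the intervals of P. This contradicts Proposition 11.

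So F_i misses Ω(n) vertices. Take the copy used to construct F_{i+1}, say in G, and let T be its complement. Then |T∖Z₀| < t₁, so Z = Z₀∖E is rare.

Let A be the union of the components of G[T] that meet Z. Put

K = K₀∪U, B₀ = N°[P]∖K₀, τ = |A∖Z| = o(n).

Then N(A) = K, and every vertex of Z is adjacent to all of K.

Any w ∈ K₀ has N°[w] ⊇ K₀∪Z₀. Hence s = 1 and |N°[P]| ≥ |N°[w]|, which gives |B₀| ≥ |Z₀| = Ω(n). The set B₀ is connected and has no neighbour in A. Every vertex of K has a neighbour in B₀.

So K is a clique, the traces of A on K are nested, and some vertex of B₀ is adjacent to all of K.

Apply Lemma 12. The components of G[A] and H[A] are limbs with boundary K, and their traces belong to one chain. By Lemma 8, their multisets of types differ. Let y be a largest type whose multiplicities differ.

Call a limb X *anchored* if some w ∈ N(X)∖U, called an anchor, satisfies |X∖N(w)| ≤ τ. Every component of A is anchored by any vertex of K₀. We obtain a contradiction by counting the anchored limbs of type y in two ways.

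**The counts in G and H differ.** Limbs disjoint from A∪K are the same in both graphs, since a witness in A can be replaced by a vertex of Z.

Components of A with the same type have the same traces. So the anchored limbs of type y inside larger components contribute equally to the two counts.

Finally, let X be a limb that meets K, with witness z. Then z ∉ K.

- If z ∈ A, then N(X) ⊆ A∪K, so B₀ ⊆ X. Hence |N[X]| ≥ |B₀|+|K|+|Z| > |A|+|K|.
- If z ∉ A, then N(X)∩A = ∅. Every component of A meets Z, so A ⊊ X.

In neither case does X have type y. The two counts therefore differ by the nonzero difference in the multiplicities of y.

**The counts in G and H agree.** Fix the isomorphism type of the graph on N[X], with X, U and an anchor w marked. Add j marked candidate witnesses, where 1 ≤ j = o(n), each adjacent to the whole marked boundary and to no vertex of X. Call the resulting marked graph F.

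Let z₀ count the outside vertices adjacent to both w and X. Every copy of F satisfies

|F|+z₀ ≤ |N[w]|+τ+j ≤ n−Ω(n),

by (2).

Consider a copy with z₀ = 0, and let z be one of its candidate witnesses. Then X is a component of the graph induced on (X∖N(w)) ∪ (N(w)∖N[z]), and the marked boundary is N(X)∩N[w]. The copy is thus determined by w, the set X∖N(w), the candidate witnesses and one vertex of X. So there are e^{o(n)} such copies.

Apply Lemma 3(b) with the further test of adjacency to X. It shows that G and H have equally many of these limbs equipped with an anchor and j witnesses. As in the proof of Lemma 7, Lemma 2 then shows that they have equally many equipped with an anchor alone.

The number of anchors is determined by the marked graph on N[X]. Dividing by it and summing over the possible marked graphs, we find that G and H have equally many anchored limbs of type y.

This contradiction completes Case B and the proof of Theorem 1. ∎

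## References

[BEK] P. Borwein, T. Erdélyi, G. Kós, Littlewood-type problems on [0,1], *Proc. London Math. Soc.* 79 (1999), 22–46.

[Ga] T. Gallai, Transitiv orientierbare Graphen, *Acta Math. Acad. Sci. Hungar.* 18 (1967), 25–66.

[GJST] C. Groenland, T. Johnston, A. Scott, J. Tan, Reconstruction from smaller cards, arXiv:2103.13359.

[HKOS] I. Heinrich, M. Kiyomi, Y. Otachi, P. Schweitzer, Interval graphs are reconstructible, arXiv:2504.02353.

[Hu] Z. Hunter, Optimally reconstructing caterpillars, arXiv:2112.01094.

[Ke] P. J. Kelly, A congruence theorem for trees, *Pacific J. Math.* 7 (1957), 961–968.

[KNWZ] A. V. Kostochka, M. Nahvi, D. B. West, D. Zirlin, Trees with at least 6ℓ+11 vertices are ℓ-reconstructible, arXiv:2307.10035.

[KQRW] A. V. Kostochka, Z. Qu, M. Ritter, D. B. West, Caterpillars with n vertices are reconstructible from subgraphs with at most n/2+1 vertices, arXiv:2511.23309.

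[KR] I. Krasikov, Y. Roditty, On a reconstruction problem for sequences, *J. Combin. Theory Ser. A* 77 (1997), 344–348.

[KW] A. V. Kostochka, D. B. West, On reconstruction of graphs from the multiset of subgraphs obtained by deleting ℓ vertices, arXiv:2004.05527.

[LB] C. G. Lekkerkerker, J. Ch. Boland, Representation of a finite graph by a set of intervals on the real line, *Fund. Math.* 51 (1962), 45–64.

[Ný] V. Nýdl, Finite undirected graphs which are not reconstructible from their large cardinality subgraphs, *Discrete Math.* 108 (1992), 373–377.

[SW] H. Spinoza, D. B. West, Reconstruction from the deck of k-vertex induced subgraphs, *J. Graph Theory* 90 (2019), 497–522.
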